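# Same-sign trileptons without coloured superparticles, and a test of the sneutrino lightest supersymmetric particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Same-sign trileptons (SS3L) have been proposed as an LHC signal of a left-sneutrino lightest supersymmetric particle (LSP), provided a stop or a gluino is within reach. We show that no coloured superparticle is needed: electroweak production gives SS3L with a branching fraction as large as 1/16. We also show that SS3L alone does not identify the sneutrino, since a wino LSP can give 16/9 times its stop-induced rate. A rate inequality does identify it. For every minimal spectrum with a neutralino LSP, well separated multiplets and $\tan\beta\ge2$, jet-free or top-associated SS3L events are accompanied, at no less than half their rate, by same-sign dileptons with a lepton pair, a $Z$ or a Higgs boson. The corresponding sneutrino spectra give no such events at leading order.

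---

Supersymmetry with conserved R-parity contains a stable particle, and its identity would be among the first questions raised by a discovery at the Large Hadron Collider (LHC). In the minimal supersymmetric standard model (MSSM), the LSP is usually taken to be a neutralino. A left sneutrino is also possible. It can be the dark matter if its two real components are split enough to close $Z$-mediated scattering on nuclei [1]. Recent direct detection and solar capture constraints on such inelastic sneutrinos are discussed in [2]. Nothing below depends on the size of this small splitting.

Chatterjee, Chakrabarty and Mukhopadhyaya [3] proposed SS3L, with leptons of the opposite sign vetoed, as the signal of this scenario. They found it observable in stop and gluino cascades, for gluino masses up to 2 TeV or somewhat more. Their signal is lost if the coloured states are heavy, and their evidence that other R-parity conserving spectra cannot match it came from parameter scans [4]. We improve on both points. We give three electroweak sources of SS3L, with branching fractions in closed form. We then exhibit a neutralino-LSP spectrum that exceeds the rate of [3], and prove an inequality, Eq. (9), which separates the two kinds of LSP.

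The mechanism rests on the small splitting within a slepton doublet, $m_{\tilde\ell}^2-m_{\tilde\nu}^2=m_W^2|\cos2\beta|$. A charged slepton decays to its sneutrino through a virtual $W$, and its charge is lost among soft particles. A bino $\tilde B$ couples equally to $\ell\tilde\ell$ and $\nu\tilde\nu$, and as a Majorana particle it has no preference for either charge. It therefore gives a hard lepton of a specified sign with probability

$$p=\frac12\,\frac{\phi_{\tilde\ell}}{\phi_{\tilde\ell}+\phi_{\tilde\nu}}\simeq\frac14,\qquad \phi_X=\left(1-\frac{m_X^2}{M_1^2}\right)^2 . \tag{1}$$

At benchmark A of [3] one has $p\simeq0.244$, and we set $p=1/4$ in all numbers below.

Let $b=0.213$ be the branching ratio of the $W$ into $e\nu$ or $\mu\nu$. In [3] two leptons come from binos and the third from a top quark. The SS3L fraction for stop pairs decaying to $t\bar t\tilde B\tilde B$ is thus

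$$f_{\tilde t}=2b(1-b)p^2=0.021 . \tag{2}$$

Gluino pairs give $t\bar tt\bar t\tilde B\tilde B$. Both $W$'s of the wrong sign must avoid leptons. One then needs either two bino leptons and at least one $W$ lepton, or one bino lepton and two $W$ leptons. Hence

$$f_{\tilde g}=2(1-b)^2\left[b(2-b)p^2+2b^2p(1-2p)\right]=0.044 . \tag{3}$$

The closest earlier work is that of Katz and Tweedie. Their simplest sneutrino spectra give trileptons, but none with three equal charges [5], and they noted that SS3L appears once right sleptons enter the cascades [6]. They also stressed that sneutrino spectra lack the usual excess of opposite-sign same-flavour pairs [5], an idea which our inequality makes quantitative. Later proposals for SS3L from a wino-like or higgsino-like LSP [7] or a right-sneutrino LSP [8] again need a light stop, as does the ATLAS signal region with three equal charges [9]. Electroweak same-sign *dileptons* with a right-sneutrino LSP were studied in [10]. We have not found the channels below, or the inequality, in the literature.

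We make the following assumptions throughout.

- R-parity and lepton flavour are conserved, and the extra Higgs bosons are decoupled. Lepton Yukawa couplings are neglected. For the $\tau$ this is a restriction unless the staus are heavy, as they are in [3].
- Multiplets that decay into one another are separated by gaps large compared with $m_Z$, and these decays are two-body. We work at tree level and at leading order in $m_Z/\text{gap}$. A decay induced by mixing is thus kept only if the particle has no unsuppressed mode.
- Products of transitions within the lightest multiplet are called *soft* and are not counted. All other decay products are *hard*.
- A lepton $\ell$ is a prompt $e$ or $\mu$.

Spin correlations drop out of total branching fractions. We consider three scenarios, in each of which all coloured superparticles and all unlisted multiplets are out of reach.

1. **Scenario I: higgsino above the bino.** The light states are those of benchmark A of [3], namely a bino above degenerate selectron and smuon doublets. A higgsino takes the place of the stop. Its decays are $\tilde H^\pm\to W^\pm\tilde B$ and $\tilde H^0\to Z\tilde B,\ h\tilde B$, so the $W$ supplies the third lepton. The $Z$ or $h$ gives no lepton of the wrong sign with probability at least 0.93. For $\tilde H^\pm\tilde H^0$ production,
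$$f_{\rm I}\ge0.93\,b\,p^2=0.012 . \tag{4}$$
Chargino pairs contribute in addition, with the fraction (2).

2. **Scenario II: bino between two slepton doublets.** Let the selectron doublet be the lightest multiplet, and let the smuon doublet lie above the bino. The flavours may be interchanged. The decays $\tilde\mu^+\to\mu^+\tilde B$ and $\tilde\nu_\mu\to\nu\tilde B$ both have unit branching ratio. The chain
$$pp\to\tilde\mu^+\tilde\nu_\mu\to\mu^+\nu\,\tilde B\tilde B\to\mu^+e^+e^+\,\nu\,\tilde e^-\tilde e^-$$
and its conjugate then give
$$f_{\rm II}=p^2=\frac1{16}. \tag{5}$$
This is three times the stop fraction, because no $W$ has to decay leptonically. The events have no hard jets.

3. **Scenario III: wino above the spectrum of scenario II.** Let $r<1/2$ be the wino branching ratio into the smuon doublet, which is fixed by phase space. A $\tilde W^+$ that takes this route always gives $\mu^+\tilde B$, and so gives $\mu^+e^+$ with probability $r/4$. A $\tilde W^0$ gives a single $e^+$ directly with probability $(1-r)/4$, and through $\nu\bar\nu\tilde B$ with probability $r/8$. For $\tilde W^\pm\tilde W^0$ production,
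$$f_{\rm III}=\frac r4\left(\frac{1-r}{4}+\frac r8\right)=\frac{r(2-r)}{32}. \tag{6}$$
These events are also free of hard jets. Masses of 1000, 600 and 300 GeV for the wino and the two doublets give $r\simeq1/3$.

All three processes proceed through an $s$-channel $W$, so a single published cross section fixes their rates. Let $F(Q^2)$ be the spectrum of virtual $W$'s, including QCD corrections, and let $u=(1-4m^2/Q^2)^{1/2}$. The standard Drell–Yan factors for a fermion triplet, a Dirac doublet and a scalar doublet give

$$\sigma_{\tilde W}=\int dQ^2F\,u(3-u^2),\qquad \sigma_{\tilde H}=\frac{\sigma_{\tilde W}}2,\qquad \sigma_{\tilde L}=\int dQ^2F\,\frac{u^3}{4}.$$

Since $u(3-u^2)=(2-m\partial_m)u^3$, we have $\sigma_{\tilde W}=4(2-m\partial_m)\sigma_{\tilde L}$. Therefore

$$\sigma_{\tilde L}(m)=\frac{m^2}{4}\int_m^\infty\frac{dm'}{m'^3}\,\sigma_{\tilde W}(m') . \tag{7}$$

We take $\sigma_{\tilde W}$ from [11] and evaluate (7) with power laws between the entries of Table I, continuing the last one upwards.

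| $m$ (TeV) | 0.6 | 0.7 | 0.8 | 0.9 | 1.0 | 1.2 |
|---|---|---|---|---|---|---|
| $\sigma_{\tilde W}$ | 20.1 | 9.51 | 4.76 | 2.50 | 1.34 | 0.416 |
| $\sigma_{\tilde L}$ | 0.72 | 0.32 | 0.15 | 0.077 | 0.040 | 0.012 |
| SS3L, scenario I | 0.12 | 0.059 | 0.029 | 0.015 | 0.0083 | 0.0026 |
| SS3L, scenario II | 0.045 | 0.020 | 0.0096 | 0.0048 | 0.0025 | 0.0008 |
| SS3L, scenario III | 0.35 | 0.17 | 0.083 | 0.043 | 0.023 | 0.0072 |

*Table I. Cross sections in fb at 13 TeV before cuts, summed over both charges. Here $m$ is the mass of the produced multiplet. Scenario I omits chargino pairs. Scenario III has $r=1/3$ and omits direct slepton production. The input is uncertain by about 10%.*

For comparison, a 2 TeV gluino has a pair cross section of about 1.0 fb [11], and Eq. (3) gives an SS3L rate of 0.044 fb. **The same rate is obtained with no coloured superparticle**, from a 0.74 TeV higgsino, a 0.6 TeV smuon or a 0.9 TeV wino.

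The selection of [3] requires isolated leptons with $|\eta|<2.5$ and $p_T\ge30,30,15$ GeV, and missing transverse energy above 100 GeV. The loss from the $p_T$ cuts has an elementary bound that holds for any production kinematics. In the rest frame of its parent, let a lepton have energy $E$ and direction $\mathbf n$, and let the two beams point along the unit vectors $\mathbf k_1,\mathbf k_2$. The invariant $p_T^2=2(p\cdot k_1)(p\cdot k_2)/(k_1\cdot k_2)$ and the triangle inequality give

$$p_T=E\,\frac{|\mathbf n-\mathbf k_1|\,|\mathbf n-\mathbf k_2|}{|\mathbf k_1-\mathbf k_2|}\ \ge\ \frac E2\,\min_i|\mathbf n-\mathbf k_i| . \tag{8}$$

A lepton with $p_T<p_0$ therefore lies in one of two caps, each covering at most a fraction $p_0^2/E^2$ of the sphere. This has probability at most $2p_0^2/E^2$ for a scalar parent, and at most twice that for a fermion of any polarisation.

In scenario II, with smuon, bino and LSP masses of 700, 500 and 293 GeV, the muon has $E=171$ GeV and the electrons have $E=158$ GeV. At least 75% of the events then pass the $p_T$ cuts. Soft leptons from the two slepton decays can trigger the veto. Even if every prompt one is seen, this reduces the rate only by a factor $(7/9)^2=0.60$.

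We have not simulated the remaining cuts, and can only estimate their effect. For a 1.6 TeV gluino, with a cross section of 9 fb [9], Eq. (3) predicts 39 events in 100 fb$^{-1}$. The simulation in [3] retains 13.9, an overall efficiency of about 0.35. If this efficiency carries over, 3 ab$^{-1}$ yields ten events for a higgsino near 1.0 TeV, a smuon of 0.8 TeV or a wino of 1.15 TeV. These figures are signal yields, and a discovery reach would also require the backgrounds. Ref. [3] quotes at most $2.5\times10^{-3}$ fb from the standard model, to which fake and charge-flipped leptons must be added [9]. We have not recast existing searches, which may exclude the lighter entries of Table I.

One may now ask whether an SS3L excess would establish a sneutrino LSP. It would not. Take the stop, bino and slepton doublets of [3], and place a wino below the sleptons. Such chains are familiar from anomaly mediation [12]. A left slepton now decays to the charged and the neutral wino in the ratio 2:1 [13]. The bino gives a single hard $\ell^+$ in two ways,

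$$\tilde B\to\ell^+\tilde\ell^-\to\ell^+\nu\,\tilde W^-,\qquad \tilde B\to\nu\tilde\nu^*\to\nu\,\ell^+\tilde W^- ,$$

each with probability $\tfrac14\cdot\tfrac23$, and the $\tilde W^-$ decays softly. Thus $p=1/3$ in Eq. (2), and a right-handed stop gives 16/9 times the SS3L rate of the sneutrino scenario. The bino leptons carry the flavours of the light doublets, so the flavour test suggested in [3] does not expose this spectrum either.

The wino spectrum does, however, produce something else: $\tilde B\to\ell^+\ell^-\tilde W^0$. We now show that every neutralino LSP has a by-product of this kind. For $a=e,\mu$, call a hard $a^+a^-$ pair, or a visibly decaying $Z$ or $h$, an *$a$-companion*. We define a signal rate $S$ and a companion rate $C$ in two channels.

- **Jet-free channel.** $S$ is the cross section for $\mu^\pm e^\pm e^\pm$ with no other hard visible particle. $C$ is the cross section for $\mu^\pm e^\pm$ plus an $e$-companion, with anything else allowed.
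- **Top-associated channel.** Stops or gluinos decay to top quarks and two neutralinos. Fix the decay modes of the tops, with one $\ell^+$ among their products. $S$ is the rate for two further $\ell^+$ and no other hard visible particle. $C$ is the rate for one further $\ell^+$ plus a companion of either flavour, with anything else allowed. The opposite charge is treated likewise.

*Under the assumptions above, every MSSM spectrum with a bino, wino or higgsino LSP and $\tan\beta\ge2$ satisfies, in both channels,*

$$C\ \ge\ \tfrac12\,S . \tag{9}$$

*This holds for any ordering of the multiplets, any flavour splitting of the sleptons, and any phases of $M_1$, $M_2$ and $\mu$.*

The sneutrino spectra violate (9) maximally. In scenarios II and III each chain contains at most one hard electron and no $Z$ or $h$. In the stop and gluino cascades of benchmark A of [3], each bino gives at most one hard lepton and no boson. In all these cases $S>0$ and $C=0$.

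The proof starts with a single neutralino $N$. Let $s_N$ be the probability that the only hard visible particle in its cascade is one $a^+$. Let $c_N$ be the probability that its cascade contains an $a$-companion. We claim that

$$c_N\ge\tfrac12\,s_N . \tag{10}$$

If the LSP is a bino, charge conservation gives $s_N=0$. The same is true if $N$ belongs to the LSP multiplet.

Otherwise, let $t_{NN'}$ be the probability that the next neutralino in the cascade is $N'$, reached with no visible emission. This happens through an invisible boson decay or through a sneutrino. Then

$$s_N=\frac{D}{\Gamma_N}+\sum_{N'}t_{NN'}s_{N'},\qquad c_N\ge\frac{K}{\Gamma_N}+\sum_{N'}t_{NN'}c_{N'} . \tag{11}$$

Here $\Gamma_N$ is the total width. $D$ is the width for signal cascades in which the $a^+$ appears before another neutralino is reached. $K$ is the corresponding width for companions. By induction upwards in mass, it suffices to show that $K\ge D/2$.

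With $\chi^-$ denoting a chargino, only three decays contribute to $D$:

$$N\to W^+\chi^-\ \ (W^+\to a^+\nu),\qquad N\to a^+\tilde a_L^-,\qquad N\to\nu\tilde\nu_a^*\ \ (\tilde\nu_a^*\to a^+\chi^-).$$

A right slepton cannot contribute, since $\tilde a_R^-$ always emits an $a^-$. Let $\Gamma_a$ be the width of $N$ into the left doublet of flavour $a$. For a gaugino, it is shared equally among $a^+\tilde a^-$, $a^-\tilde a^+$, $\nu\tilde\nu^*$ and $\bar\nu\tilde\nu$. For the boson modes we use Goldstone equivalence, as in [14]. The $Z$ decays visibly with probability 0.80, and the $h$ with probability above 0.99.

1. **Wino LSP.** Here $N$ is the bino or a neutral higgsino. A higgsino has an unsuppressed decay to the wino, so only the bino has slepton modes at leading order. The sleptons then decay to winos in the ratio 2:1. These modes contribute
$$2\cdot\tfrac14\cdot\tfrac23\,\Gamma_a=\tfrac13\Gamma_a\ \text{ to }D,\qquad 2\cdot\tfrac14\cdot\tfrac13\,\Gamma_a=\tfrac16\Gamma_a\ \text{ to }K,$$
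the second through $N\to a^\pm\tilde a^\mp\to a^+a^-\tilde W^0$.

   For decays into a given multiplet and a boson, let $\Gamma_0$ be the sum of the $Z$ and $h$ widths. In $\tilde B\to\tilde H$, the four components of the Higgs doublet are emitted equally, so $\Gamma(W^+)=\Gamma_0/2$. In $\tilde H^0\to\tilde W^i$, the amplitude is proportional to $\varphi^\dagger\sigma^i\xi$, where $\varphi$ is the emitted Higgs component and $\xi$ is the neutral direction in the doublet. Summed over $i$, its square is 2 for charged $\varphi$ and 1 for neutral $\varphi$. The conjugate amplitude gives a $W^-$ or adds to $\Gamma_0$. Hence $\Gamma(W^+)\le2\Gamma_0$ for any superposition of the neutral higgsinos. The mixing-induced decay $\tilde B\to\tilde W$ has the same structure, with the Higgs expectation value in place of $\xi$.

   Each class of boson modes therefore contributes at most $(b/2)\cdot2\Gamma_0<0.22\,\Gamma_0$ to $D$, and at least $0.8\,\Gamma_0$ to $K$. Adding all modes gives $K\ge D/2$.

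2. **Higgsino LSP.** Here $N$ is a gaugino, of mass $M$. The sleptons may now decay through mixing alone, and their neutral modes can cancel [13]. We therefore assume nothing about their branching ratios, and use the decays of $N$ into the higgsino instead.

   Put $x=|\mu|/M$ and $y=m_{\tilde a_L}/M>x$. The two-body widths are
$$\Gamma_a=\kappa M(1-y^2)^2,\qquad \Gamma_H=\kappa M(1-x^2)\left(1+x^2+2x\sin2\beta\cos\theta\right),$$
with $\Gamma_a=0$ if $y\ge1$. The constant $\kappa$ is $g'^2/16\pi$ for the bino and $g^2/16\pi$ for the wino, and $\theta$ is the relative phase of the gaugino and higgsino masses. The width $\Gamma_H$ is shared equally among $W^+$, $W^-$, $Z$ and $h$.

   Write $w=|\cos2\beta|$, so that $w\ge3/5$ for $\tan\beta\ge2$. The identity
$$1+x^2-2x\sin2\beta-w(1-x^2)=\left(\sqrt{1-w}-x\sqrt{1+w}\right)^2$$
gives $\Gamma_H\ge w\kappa M(1-x^2)^2\ge w\Gamma_a$. It follows that
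$$D\le\frac b2\,\frac{\Gamma_H}{4}+\frac{\Gamma_a}{2}\le0.861\,\Gamma_H,\qquad K\ge(0.80+0.99)\frac{\Gamma_H}{4}>0.447\,\Gamma_H ,$$
and again $K\ge D/2$.

This proves (10). Its constant cannot be improved, because the wino spectrum above has $s_{\tilde B}=1/6$ and $c_{\tilde B}=1/12$ for each flavour.

We now pass to complete events, beginning with the jet-free channel and positive leptons. Coloured production and vector-boson fusion give hard jets, so the initial pair is a Drell–Yan pair and has charge at most $+1$. Each chain enters the LSP multiplet with charge at least $-1$. Three positive leptons are therefore possible only if the chains start with charges $+1$ and $0$, and both end with charge $-1$. The charged chain emits two leptons and the neutral chain emits one.

The neutral chain starts from a neutralino or from a sneutrino $\tilde\nu$. The charged chain emits its first lepton through $\tilde\ell^+\to\ell^+N$, $\chi^+\to W^+N$ or $\chi^+\to\ell^+\tilde\nu$. The only charged lepton that a $\tilde\nu$ can emit is negative, so in a signal event it must decay to $\nu N$. In each chain, therefore, the last lepton is the only hard visible product of a neutralino cascade. There are two cases.

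- If the neutral chain supplies an electron, apply (10) with $a=e$ to its first neutralino.
- Otherwise the neutral chain supplies the muon, and the charged chain supplies both electrons. Apply (10) to the first neutralino of the charged chain.

In either case we obtain events with $\mu^+e^+$ and an $e$-companion, at no less than half the rate of the signal events we started from. The two sets of events are disjoint, since the neutral chain contains a companion in the first and only a muon in the second. Adding them, and their charge conjugates, proves (9) for this channel.

In the top-associated channel, a neutralino cascade that emits only positive leptons can emit at most one. Each of the two neutralinos must therefore give exactly one. Let $s_i$ be the probability of this for neutralino $i=1,2$, summed over $e$ and $\mu$. Let $c_i$ be its probability of giving a companion of either flavour. Applying (10) to the more frequent flavour gives $c_i\ge s_i/4$. Up to a common factor, $S=s_1s_2$ and $C\ge s_1c_2+c_1s_2\ge S/2$. Summing over neutralino species completes the proof of (9).

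The same charge counting shows that scenario II is optimal in the jet-free channel, among sneutrino spectra in which the multiplet next above the light doublets is a gaugino. Both chains must pass through a neutralino and end on $\tilde\ell^-$. Starting from a gaugino, the two slepton charges are equally likely, and the final gaugino decay gives a charged slepton at most half of the time. The probability is thus at most $1/4$. Starting from a neutral higgsino, a $W$ must first decay leptonically or a neutral boson invisibly, which has probability at most $b<1/4$. The fraction can therefore never exceed $1/16$.

The test needs few events in principle. If (9) holds, an event in the combined sample is of SS3L type with probability at most $2/3$. With ideal detection and no background, eight SS3L events and no companion event would reject all the neutralino spectra covered by (9) at the 96% level. In practice, standard model processes and soft leptons from slepton decays will feed the companion sample, and a detector study is needed.

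The result has three further limits. It does not cover strongly mixed electroweakinos or accidental degeneracies, such as a charged slepton just above a bino LSP. It does not single out scenario I, whose neutral higgsinos emit a $Z$ or $h$ themselves. Finally, like the signal of [3], it cannot tell a stable sneutrino from one that decays invisibly to a gravitino or an axino.

To conclude, the SS3L signal of a left-sneutrino LSP survives the decoupling of the gluino and all the squarks. Two slepton doublets and a bino are enough to produce it, without jets and with three times the branching fraction of the stop cascade. The SS3L rate alone does not reveal the nature of the LSP. Within the stated assumptions, its ratio to the companion rate does, both in the new jet-free channels and in the stop and gluino cascades where the signal was first proposed.

---

[1] L. J. Hall, T. Moroi and H. Murayama, hep-ph/9712515; D. Tucker-Smith and N. Weiner, hep-ph/0101138.

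[2] K. Langhoff and H. Xiao, arXiv:2609.28616.

[3] A. Chatterjee, N. Chakrabarty and B. Mukhopadhyaya, arXiv:1411.7226.

[4] B. Mukhopadhyaya and S. Mukhopadhyay, arXiv:1005.3051; S. Mukhopadhyay and B. Mukhopadhyaya, arXiv:1108.4921.

[5] A. Katz and B. Tweedie, arXiv:0911.4132.

[6] A. Katz and B. Tweedie, arXiv:1003.5664.

[7] P. Huang, A. Ismail, I. Low and C. E. M. Wagner, arXiv:1507.01601.

[8] D. K. Ghosh, K. Huitu, S. Mondal and M. Mitra, arXiv:1807.07385.

[9] ATLAS Collaboration, JHEP 06 (2020) 046, arXiv:1909.08457.

[10] A. Chatterjee, J. Dutta and S. K. Rai, arXiv:1710.10617.

[11] LHC SUSY Cross Section Working Group, 13 TeV tables, based on B. Fuks, M. Klasen, D. R. Lamprea and M. Rothering, arXiv:1207.2159, and C. Borschensky et al., arXiv:1407.5066.

[12] T. Gherghetta, G. F. Giudice and J. D. Wells, hep-ph/9904378.

[13] J. Eckel, M. J. Ramsey-Musolf, W. Shepherd and S. Su, arXiv:1408.2841.

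[14] T. Han, S. Padhi and S. Su, arXiv:1309.5966.
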